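# Measures in mice, with shorter proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of the theorem of Steel and Schlutzenberg that a Dodd-sound extender of a mouse lies on the extender sequence, provided its Dodd projectum is a cardinal up to which it is strong. One further argument, a minimal-counterexample descent through the comparison tree, gives the other two extender theorems announced in Schlutzenberg's thesis. We use no damage structures, core sequences or finite support trees.

## 1. Introduction

We follow the conventions of the thesis [S1]. Premice are those of [St], with Mitchell–Steel indexing and no extenders of superstrong type. A *mouse* is an $(\omega,\omega_1,\omega_1+1)$-iterable premouse. The theory $\mathsf{KP}^*$ is $\mathsf{KP}$ plus "unboundedly many levels satisfy $\mathsf{KP}$".

The main theorem is [S1, Theorem 2.9], which we prove at full strength.

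**Theorem A.** *Let $N\models\mathsf{KP}^*$ be a mouse. Suppose that in $N$:*

- *$E$ is a total, short, countably complete, Dodd-sound extender with critical point $\kappa$;*
- *its Dodd projectum $\tau$ is a cardinal, and $(\tau^\kappa)^+$ exists;*
- *$\mathcal H_\tau\subseteq\mathrm{Ult}(N|\kappa^+,E)$.*

*Then the trivial completion of $E$ is on the sequence of $N$.*

If the natural length $\nu_E$ is a cardinal, then $\tau=\nu_E$ and the Dodd parameter is empty. This case is the Steel–Schlutzenberg theorem [S1, 2.10]. It shows that every normal measure of a mouse satisfying ZFC is on its sequence, generalizing Kunen's theorem on $L[U]$ [K].

We also prove the other two extender theorems stated in the introduction of [S1], under the hypotheses of its Theorems 4.8 and 3.1.

**Theorem B.** *Let $N\models\mathsf{KP}^*$ be a mouse in which $E$ is a countably complete ultrafilter on $\kappa$ and $\kappa^{++}$ exists. Then there is a finite normal tree on $N$ with last model $\mathrm{Ult}(N,E)$ and main branch embedding $i_E$. All its extenders are finitely generated.*

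**Theorem C.** *Let $N$ be a mouse with no largest cardinal, in which $E$ is a wellfounded total short extender. If $(N\|\mathrm{lh}(E),E)$ is a premouse, then $E$ is on the sequence of $N$.*

### Earlier proofs

Steel proved Theorem A when $\nu_E$ is regular and $E$ coheres below $\nu_E$. Schlutzenberg [S1] proved all three theorems.

His proof of Theorem A compares a pointwise definable mouse with a phalanx. Iterability of the phalanx is proved in separate regular and singular cases, using absoluteness and a theorem on freely dropping iterations. The extender is then identified by analysing both main branches and tracking "Dodd-fragment ordinals" through ultrapowers. Theorems B and C also require the hereditary "damage structure" of an extender and the transfinite "core sequence" of an embedding. Theorem B further requires extracting a finite tree and converting its extenders to measures one at a time.

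Later versions are in [S4] (for $\nu_E$ a cardinal), [S5] (Theorem B) and [S3] (Theorem C). They refine the same methods to weaken the hypotheses, and I know of no simpler treatment. I do not reprove those refinements, the variant of Theorem C for iterates [S1, 3.7], or the supplementary descriptions of the tree in [S1, 4.8].

### What is new

We keep the comparison with a pointwise definable mouse and simplify the rest.

1. The phalanx is proved iterable in one case, with no absoluteness argument (Lemma 2).
2. The extender is identified by a uniqueness statement: at a given ordinal, only one solid parameter has its fragment missing (Lemma 5). This replaces the analysis of the branches and the preservation lemmas. The proof of Theorem A occupies §§3–4.
3. One descent shows that the ultrapower does not move in the comparison (Proposition 7). This replaces damage structures and core sequences.
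4. Finiteness in Theorem B follows from closure of the ultrapower under $\omega$-sequences. No tree is extracted or rebuilt.

Several ingredients are borrowed. A separate copy map for each critical point appears in the singular case of [S1]. Lemmas 1 and 4 are variants of [S1, 2.13 and 2.21], and are proved here. Pulling sets back along close embeddings appears in [S1, 4.7] and is used systematically in [G].

## 2. Notation and standard facts

We write $N\|\alpha$ for the passive reduct of $N|\alpha$, and $J(S)$ for the level following $S$. The uncollapsed elementary and $\Sigma_1$ hulls are $\mathrm{Hull}$ and $\mathrm{Hull}_1$.

Let $G$ be a short extender with critical point $\kappa$. The letter $A$ ranges over the subsets of $\kappa^{<\omega}$ that $G$ measures, and $\kappa^+$ is computed from these sets. For an ordinal $\rho\ge\kappa^+$ and a finite set $a$ of ordinals, define the *fragment*
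$$G[\rho,a]=\{(A,b): b\in\rho^{<\omega},\ b^\frown a\in i_G(A)\}.$$
It is a copy of $G{\restriction}(\rho\cup a)$, and it is coded by a subset of $\rho$.

The objects $i_G(f)(b,a)$ with $b\in\rho^{<\omega}$ are said to be *generated* by $\rho\cup a$. A finite set $s$ is *solid* for $G$ if $G[\alpha,s\setminus(\alpha+1)]$ belongs to the ultrapower for every $\alpha\in s$.

The Dodd projectum $\tau_G$ is the least $\tau\ge\kappa^+$ such that $\tau\cup t$ generates $G$ for some finite $t$. The Dodd parameter $t_G$ is the least such $t$, comparing largest elements first. The only part of Dodd-soundness we use is that $t_G$ is solid.

For a normal tree with models $M_\alpha$ and extenders $E_\alpha$, put $P_\alpha=M_\alpha|\mathrm{lh}(E_\alpha)$ and $\nu_\alpha=\nu_{E_\alpha}$. Our trees start from passive models of $\mathsf{ZFC}^-$, so nondropping branch embeddings are fully elementary. Facts (F1)–(F3) belong to the basic theory in [MS] and [St, §3].

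**(F1) Agreement and closeness.** If $\alpha<\beta$, then $\mathrm{lh}(E_\alpha)=\nu_\alpha^{+M_\beta}$, the level $M_\beta|\mathrm{lh}(E_\alpha)$ is the passive reduct of $P_\alpha$, and $E_\alpha{\restriction}\nu_\alpha\notin M_\beta$. Each extender is weakly amenable to the model it is applied to, and its measures are $\Sigma_1$ in parameters over that model. If $G$ is the first extender of a branch embedding $k$, then later critical points are at least $\nu_G$. So $k(A)$ and $i_G(A)$ agree below $\nu_G$.

**(F2) Cores.** Let $P=P_\gamma$ have type 2, and let $e:R\to P$ be its first core map. There is $\xi\le_T\gamma$ with $P_\xi\trianglelefteq R\trianglelefteq M_\xi$ such that one of the following holds:

- $\xi=\gamma$ and $R=P$;
- $P=M_\gamma$ and $e$ is the branch embedding, formed by degree 0 ultrapowers that preserve $p_1$ and have critical points at least $\rho_1^R=\rho_1^P$.

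Moreover, $\mathrm{lh}(E_\beta)\le\rho_1^P$ for all $\beta<\xi$. Indeed, $\mathrm{lh}(E_\beta)$ is a cardinal of $M_\xi$, and either $R\lhd M_\xi$ or $\xi$ has positive degree.

**(F3) Comparison.** No extender used on one side of a comparison is compatible with one used on the other. The last model of a dropping branch is unsound. If the two last models are equal, the main branches do not both drop.

**(F4) Condensation.** Let $K$ be a proper level of a mouse, and let $h:\bar K\to K$.

- (a) Suppose $\bar K\in K$ is 1-sound, $\rho=\rho_1^{\bar K}<\rho_0^{\bar K}$ is a cardinal of $K$, and $h$ is $\Sigma_1$-elementary with $h{\restriction}\rho=\mathrm{id}$. Then $\bar K\lhd K$. See [S2, 5.2]; the method goes back to [MS, §8].
- (b) Suppose $h$ is fully elementary, $\mathrm{crit}(h)=\rho_\omega^{\bar K}$, and $K|\mathrm{crit}(h)$ is passive. Then $\bar K\lhd K$ [St, 5.1].

**(F5) Steel's theorem.** The top extender of an active, 1-sound, $(0,\omega_1,\omega_1+1)$-iterable premouse is Dodd-sound ([Sc, 3.2], [SSZ, 4.1]). The proofs in [S1] use this too.

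We also use the ordinary copying construction [St, §4], with near embeddings as in [SS] and the type 3 conventions recalled in [S4, §2].

## 3. The comparison

Let $N\models\mathsf{KP}^*$ be a mouse, let $\lambda$ be a successor cardinal of $N$, and put $B=N|\lambda$. Call $E^*\in B$ *suitable* if, in $B$, it is a countably complete total short extender or ultrafilter on some $\kappa$, and ${}^\kappa x$ is a set for every $x$. Then $W=\mathrm{Ult}(B,E^*)$ is a transitive class of $B$.

To prove each theorem, we choose $\lambda$ so that a supposed counterexample is suitable, and let $E^*$ be the least suitable counterexample in $B$. So assume that $E^*$ is definable over $B$.

Let $\pi:M\to B$ uncollapse $\mathrm{Hull}^B(\emptyset)$, and put
$$E=\pi^{-1}(E^*),\qquad U=\mathrm{Ult}(M,E)\subseteq M.$$
Then $M$ is a pointwise definable mouse, $\pi$ belongs to $N$ and is countable there, and $\pi{\restriction}U:U\to W$ is elementary.

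**Lemma 1.** *Let $\mu<\lambda$ be an uncountable cardinal of $N$. There is $Y\prec B$ with $\mu\subseteq Y$ whose collapse $S$ satisfies $J(S)\lhd B$ and $\rho_\omega^{J(S)}=\mu$.*

*Proof.* First we check that $B\prec_1J(B)$. There are arbitrarily large $\alpha<\lambda$ of $N$-cofinality $\omega$ with $B\|\alpha\prec B$. For these, $B|\alpha$ is passive: an extender indexed at $\alpha$ would be total, and the index of a total extender has uncountable cofinality. A $\Sigma_1$ statement about $x\in B$ that holds in $J(B)$ follows from a first-order statement about $x$ over $B$. It therefore reflects to some such $J(B|\alpha)$.

Now collapse $\mathrm{Hull}_1^{J(B)}(\mu\cup\{\lambda\})$ to $J(S)$, and let $Y$ be the intersection of this hull with $B$. Since $J(S)\in B$ and $\mu$ is a cardinal, $\rho_1^{J(S)}=\mu$. Since $S\prec_1J(S)$, the $\Sigma_1$ theory of $J(S)$ with parameters from $S$ belongs to $J(S)$. Hence the standard parameter is $\{\mathrm{OR}^S\}$ and is solid. So $J(S)$ is 1-sound, and (F4a) applies. ∎

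A tree on the phalanx $(M,U,\theta)$ is formed like a normal tree on $U$, using extenders of length above $\theta$. The one difference is that extenders with critical point below $\theta$ are applied to the longest possible initial segment of $M$. In the next lemma this segment is always $M$ itself. Facts (F1) and (F3) hold for these trees by the usual proofs.

**Lemma 2.** *If $\theta$ is an uncountable cardinal of $M$ and $M|\theta=U|\theta$, then $(M,U,\theta)$ is $(\omega_1+1)$-iterable.*

*Proof.* For each uncountable $M$-cardinal $\mu<\theta$, apply Lemma 1 to $\pi(\mu)$. The resulting $Y$ contains $\mathrm{ran}(\pi)$, since every element of $\mathrm{ran}(\pi)$ is definable. Composing $\pi$ with the collapse embeds $M$ into a level of $B|\pi(\theta)=W|\pi(\theta)$. This embedding agrees with $\pi$ on $\mathcal P(\mu)^M$, because $\pi(\mu)+1\subseteq Y$.

Working in $N$, take one countable elementary substructure of $W$ containing these levels, the ranges of these embeddings, and $\pi[U]$. By countable completeness it embeds elementarily into $B$. We obtain elementary maps
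$$\sigma:U\to B,\qquad \psi_\mu:M\to S_\mu\lhd B,\qquad \psi_\mu{\restriction}\mathcal P(\mu)^M=\sigma{\restriction}\mathcal P(\mu)^M.$$

Copy a tree $\mathcal U$ on the phalanx to a normal tree $\mathcal V$ on $B$, starting with $\pi_0=\sigma$. When an extender with critical point $\mu<\theta$ is applied to $M$, use $\psi_\mu$ as the copy map of $M$. The copied extender has critical point below the $B$-cardinal $\sigma(\theta)$, so $\mathcal V$ applies it to $B$.

Along nondropping branches of $\mathcal U$, the copy maps are fully elementary into initial segments of the models of $\mathcal V$. For the successor step, suppose $H=E^{\mathcal U}_\alpha$ is applied without dropping to such a model, with copy map $\psi$ into $S$. The copy of $H$ measures all subsets of its critical point in $S$. So $\mathcal V$ applies it to some $S'\trianglerighteq S$, with ultrapower map $k$. Put
$$\pi_{\alpha+1}([a,f]_H)=k(\psi(f))(\pi_\alpha(a)).$$
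The maps $\psi$ and $\pi_\alpha$ agree on subsets of $\mathrm{crit}(H)$. By Łoś's theorem, $\pi_{\alpha+1}$ is elementary into $k(S)$, or into the whole ultrapower if $S'=S$. On functions into $\mathrm{crit}(H)$ it is the Shift Lemma map, so it has the usual agreement with $\pi_\alpha$ through $\mathrm{lh}(H)$.

When a branch of $\mathcal U$ first drops, say to $K\lhd M^{\mathcal U}_\beta$, the tree $\mathcal V$ drops to $\pi_\beta(K)$. From there on the copying is the ordinary one. At limits, use the branch chosen by a strategy for $B$. ∎

**Lemma 3.** *With $\theta$ as in Lemma 2, let $(\mathcal T,\mathcal U)$ be the comparison of $M$ with $(M,U,\theta)$. The trees have a common last model $Q$, neither main branch drops, and that of $\mathcal U$ starts at $U$. The branch embeddings $j:M\to Q$ and $i:U\to Q$ satisfy*
$$j=i\circ i_E,\qquad i{\restriction}\theta=\mathrm{id}.$$
*All extenders used have length above $\theta$.*

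*Proof.* The last assertion follows from the agreement of $M$ and $U$. Thus every model of either tree has the same reals as $M$ and has $\rho_1>\omega$.

A dropping last model is unsound, so it is not a proper segment of the other last model. A nondropping last model has theory $\mathrm{Th}(M)$. If it were a proper segment of the other, this theory would be $\Sigma_1$ in parameters over that other model, and so would belong to $M$. This is impossible, since $M$ is pointwise definable.

So the last models are equal. By (F3), one main branch does not drop. Then $Q$ is sound, so neither drops.

There is only one elementary map $M\to Q$. If the main branch of $\mathcal U$ started at $M$, the first extenders on the two branches would therefore be compatible, contrary to (F3). So it starts at $U$, and uniqueness gives $j=i\circ i_E$. ∎

From now on, $M_\alpha$, $E_\alpha$ and $P_\alpha$ refer to $\mathcal T$. We form $\mathcal T$ using an $(\omega,\omega_1,\omega_1+1)$-strategy, so (F5) applies to the cores in (F2).

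## 4. Proof of Theorem A

Let $P$ be an active premouse with top extender $G$, critical point $\kappa$, and $\nu=\nu_G$. Fragments of $G$ are $\Sigma_1$ in parameters over $P$, and a type 3 premouse contains $G{\restriction}\alpha$ for every $\alpha<\nu$. This gives the following observation.

$(*)$ *If $\kappa^+\le\rho<\nu$, $a\subseteq\nu$ is finite, and $G[\rho,a]\notin P$, then $P$ has type 2 and $\rho_1^P\le\rho$.*

Suppose $P$ has type 2, and put $A^G=i_G(A)\cap\nu^{<\omega}\in P$. For $\kappa^+\le\rho\le\nu$ and finite $a\subseteq\nu$ containing $\nu-1$, let $\Lambda^P(\rho,a)$ be the set of elements of $P$ generated by $\rho\cup a$.

**Lemma 4.** *Let $\Lambda=\Lambda^P(\rho,a)$.*

*(a) The elements of $\Lambda$ are exactly the sets coded, via Mostowski collapse, by relations*
$$\{(\xi,\zeta)\in\nu^2:\langle\xi,\zeta\rangle^\frown b^\frown a\in A^G\},\qquad b\in\rho^{<\omega}.$$
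*In particular, $\Lambda\subseteq\mathrm{Hull}_1^P(\rho\cup a)$.*

*(b) If $\Lambda$ contains the finitely many constants of the language of $P$, then $\Lambda=\mathrm{Hull}_1^P(\rho\cup a)$.*

*Proof.* The points generated by $\rho\cup a$ form an elementary substructure of $\mathrm{Ult}(P|\kappa^+,G)$ containing $\nu$. The universe of $P$ is the $\mathcal H_{\nu^+}$ of this ultrapower. So $\Lambda$ is elementary in the passive reduct of $P$ and contains every $A^G$.

Each member of $\Lambda$ has a code $i_G(f)(b,a)\subseteq\nu^2$. This code has the displayed form, with $A=\{\langle\xi,\zeta\rangle^\frown u^\frown v:(\xi,\zeta)\in f(u,v)\}$. This proves (a).

A $\kappa$-sequence of sets $A$ is coded by a single one. So $\Lambda$ contains each piece $G\cap([\nu]^{<\omega}\times P|\xi)$ for $\xi<\kappa^+$. These pieces are cofinal in $P$, and the amenable predicate of $P$ is computed from them [St, 2.9]. Under the hypothesis of (b), $\Lambda$ is thus a cofinal $\Sigma_0$-elementary substructure of $P$, and hence is $\Sigma_1$-elementary. ∎

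**Lemma 5.** *Let $P=P_\gamma$ have type 2, and let $\rho$ be a $P$-cardinal with $\max(\kappa^+,\rho_1^P)\le\rho<\nu$. Let $e:R\to P$ be the first core map, let $F$ be the top extender of $R$, and put $s=e(t_F)\setminus\rho$. Then:*

*(a) $e[\tau_F]\subseteq\rho$, $\ \max s=\nu-1$, and $\mathrm{Hull}_1^P(\rho\cup p_1^P)\subseteq\Lambda^P(\rho,s)$;*

*(b) $s$ is the unique solid subset of $[\rho,\nu)$ with $G[\rho,s]\notin P$.*

*Proof.* (a) Since $R$ is 1-sound, Lemma 4(b) shows that $F$ is generated by $\max(\mathrm{crit}(F)^{+R},\rho_1^R)$ together with a finite set. So $e[\tau_F]\subseteq\rho$. The largest element of $t_F$ is the largest generator of $F$, so $\max s=\nu-1$.

We have $R=\Lambda^R(\tau_F,t_F)$ and $e(A^F)=e(A)^G$. By Lemma 4(a), $\mathrm{ran}(e)\subseteq\Lambda^P(\rho,s)$. Thus $\Lambda^P(\rho,s)$ contains the constants and $p_1^P$, and Lemma 4(b) finishes (a).

(b) The fragment $G[\rho,s]$ computes the collapse of $\Lambda^P(\rho,s)$. It therefore computes the $\Sigma_1$ theory of $P$ with parameters in $\rho\cup p_1^P$. This theory is not in $P$, so neither is the fragment.

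By (F5), $t_F$ is solid for $F$. The statement "$z=F[\alpha,r]$" is $\Pi_1$ over $R$, so $e$ sends fragments of $F$ to the corresponding fragments of $G$. Hence $s$ is solid.

Suppose $s'\ne s''$ are solid subsets of $[\rho,\nu)$. Let $\alpha=\max(s'\triangle s'')$, say $\alpha\in s''$. Then $G[\rho,s']$ can be read off from $G[\alpha,s''\setminus(\alpha+1)]$, which belongs to $P$. This proves uniqueness. ∎

**Proof of Theorem A.** Take $\lambda=(\tau^\kappa)^{+N}$ and pass to $M$ as in §3. From now on $E$ is the counterexample in $M$, with critical point $\kappa$, Dodd projectum $\tau$ and Dodd parameter $t$.

*Step 1: $M|\tau=U|\tau$.* Let $\theta\le\tau$ be the largest $M$-cardinal with $M|\theta=U|\theta$, so $\theta\ge\kappa$. Apply Lemma 3. Since $i{\restriction}\theta=\mathrm{id}$ and all extenders of $\mathcal T$ have length above $\theta$, (F1) gives
$$U|\theta^{+U}=Q|\theta^{+Q}=M\|\theta^{+U}.$$
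If $\theta<\tau$, then $\mathcal H_\tau^M\subseteq U$ gives $\theta^{+U}=\theta^{+M}$, contradicting the choice of $\theta$. So $\theta=\tau$.

Let $G$ be the first extender on the main branch of $\mathcal T$. Let $P$ be the level $P_\gamma$ with top extender $G$, and put $\nu=\nu_G$. Then $\mathrm{crit}(G)=\kappa$. Also $\tau\le\nu$, since $\tau$ is a $Q$-cardinal below $\mathrm{lh}(G)$.

*Step 2: $i(t)\subseteq[\tau,\nu)$ is solid for $G$, and $G[\tau,i(t)]=E[\tau,t]\notin P$.* Let $\alpha\in t$ and $r=t\setminus(\alpha+1)$. By hypothesis $E[\alpha,r]\in U$. Since $j=i\circ i_E$, its image under $i$ is
$$\{(A,b):b\in i(\alpha)^{<\omega},\ b^\frown i(r)\in j(A)\}\in Q.$$
For $\alpha=\max t$ this forces $i(\alpha)<\nu$, because $G{\restriction}\nu\notin Q$. So all the displayed sets are fragments of $G$. They lie in $Q|\nu^{+Q}$ and witness that $i(t)$ is solid.

Commutativity also gives $G[\tau,i(t)]=E[\tau,t]$. This set is not in $U$, since it would collapse the $U$-cardinal $i_E(\kappa^+)$ to $\tau$. As $U$ and $Q$ have the same subsets of $\tau$, it is not in $Q$.

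*Step 3: $E$ is on the sequence.* Suppose $\nu=\tau$. Then $t=\emptyset$, and $G$ is the trivial completion of $E$, of length $\tau^{+Q}$. All lengths in $\mathcal T$ are $Q$-cardinals above $\tau$. So $G=E_0$, which is on the sequence of $M$.

Suppose $\nu>\tau$. By $(*)$, $P$ has type 2 and $\rho_1^P\le\tau<\mathrm{lh}(E_0)$. By (F2), its core $R$ is a level of $M$ above $\tau$. Since $\tau$ is an $M$-cardinal, $\rho_1^R=\tau$, so the core map $e$ is the identity on $\tau$. Let $F$ be the top extender of $R$. Lemma 5 and Step 2 give $\tau_F\le\tau$ and $i(t)=e(t_F\setminus\tau)$. Therefore
$$E[\tau,t]=G[\tau,i(t)]=F[\tau,t_F\setminus\tau].$$
The outer fragments generate $E$ and $F$. So the trivial completion of $E$ is $F$, which is on the sequence of $M$.

In either case $E$ is not a counterexample. ∎

## 5. The ultrapower does not move

In §§5–6, "definable" and $\mathrm{Hull}$ refer to all formulas for nondropping models, and to $\Sigma_1$ formulas for type 2 premice.

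**Lemma 6.** *Let $k:Z\to Z'$ be a branch embedding between nondropping models, or a degree 0 branch embedding between type 2 premice. For each $y\in Z'$ there is $y'\in Z$ such that the $k$-preimage of every relation definable over $Z'$ from $y$ is definable over $Z$ from $y'$. In particular, if $\rho\le\delta$ and $k{\restriction}\delta=\mathrm{id}$, then*
$$\delta\cap\mathrm{Hull}^{Z'}(\rho\cup\{y\})\subseteq\mathrm{Hull}^Z(\rho\cup\{y'\}).$$

*Proof.* For one ultrapower, write $y=[b,f]_H$. Let $y'$ consist of $f$ and a parameter defining $H_b$, as given by (F1). Then $Z'\models\varphi(k(u),y)$ exactly when
$$\{v:Z\models\varphi(u,f(v))\}\in H_b.$$
In the $\Sigma_1$ case, say $\varphi=\exists w\,\psi$, use instead the $\Sigma_1$ condition
$$\exists z\ \big(\{v:\exists w\in z\ \psi(u,f(v),w)\}\in H_b\big).$$
Now induct along the branch. At a limit stage, $y$ has a preimage in an earlier model. ∎

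We also use the following consequence of Łoś's theorem, for $\rho\le\nu_G$.

$(**)$ *If $y'=i_G(f)(a)$, then every element of $\mathrm{Hull}^{\mathrm{Ult}(Z,G)}(\rho\cup\{y'\})$ is generated by $\rho\cup a$.*

**Proposition 7.** *Suppose the conclusions of Lemma 3 hold and $U=\mathrm{Hull}^U(\theta\cup\{x\})$ for some $x$. Then $\mathcal U$ is trivial, so $Q=U$ and $j=i_E$.*

*Proof.* Otherwise let $H$ be the first extender on the main branch of $\mathcal U$. Put
$$\mu=\mathrm{crit}(H)\ge\theta,\qquad\delta=\mu^{+Q}=\mu^{+U},\qquad X=\mathrm{ran}(i).$$
Then $\mu\subseteq X\prec Q$ and $\mu\notin X$.

Consider the model $Q$, with $p^Q=\emptyset$, and the type 2 levels $P=P_\gamma$ satisfying $\rho_1^P\le\mu<\nu_\gamma$, with $p^P=p_1^P$. Call such a model $P$ *good* if

1. $\mathrm{Hull}^P(\mu\cup p^P)\subseteq X$, and
2. $\delta\subseteq\mathrm{Hull}^P(\mu\cup\{y\})$ for some $y\in P$.

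The model $Q$ is good, with $y=(\mu,i(x))$. Indeed, each ordinal below $\delta$ is the order type of $i(w)\cap\mu^2$ for some $w\in U$. Let $P$ be a good model of least height. We find a shorter one.

The model $P$ is reached along a branch from $M$ if $P=Q$, and from its first core otherwise. If every extender on that branch had natural length at most $\mu$, then $P=\mathrm{Hull}^P(\mu\cup p^P)\subseteq X$, contradicting $\mu\notin X$.

So let $G$ be the first extender on the branch with $\nu=\nu_G>\mu$. Say $G$ is applied to $Z$, and let $k:Z\to P$ be the branch embedding. The earlier generators on the branch lie below both $\mu$ and $\kappa=\mathrm{crit}(G)$. If $P\ne Q$, then also $\rho_1^P\le\min(\mu,\kappa)$. Hence
$$\mathrm{ran}(k)\subseteq\mathrm{Hull}^P(\mu\cup p^P)\subseteq X.\tag{1}$$
In particular $\kappa\le\mu$.

Suppose $\kappa=\mu$. For each $A$, write $k(A)=i(A')$. Then $A'\cap\mu^{<\omega}=A$, so $i(A)=k(A)\cap i(\mu)^{<\omega}$. Thus $G$ and $H$ are compatible, contrary to (F3).

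So $\kappa<\mu$, and $\kappa^+<\mu$ because $\mu$ is inaccessible in $Q$. Let $P'$ be the level $P_\gamma$ whose top extender is $G$. It is shorter than $P$, and we show that it is good.

*Condition 2.* We claim that for some finite $a\subseteq\nu$, the set $\mu\cup a$ generates every ordinal below $\delta$ with respect to $G$. If $\nu<\delta$, then $G$ has type 2 and $\nu$ has cardinality $\mu$ in its ultrapower, so $a=\{\nu-1\}$ works. If $\delta\le\nu$, apply Lemma 6 to the branch embedding $\mathrm{Ult}(Z,G)\to P$, and use condition 2 for $P$ together with $(**)$.

It follows that $G[\mu,a]$ computes a surjection of $\mu$ onto $\delta$, so it is not in $Q$. By $(*)$, $P'$ has type 2 and $\rho_1^{P'}\le\mu$. After adding $\nu-1$ to $a$, Lemma 4(a) gives condition 2 for $P'$.

*Condition 1.* Let $s$ be given by Lemma 5 for $P'$ and $\rho=\mu$. We show that $s\subseteq X$, working down from its largest element.

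Let $\beta\in s$, and suppose $r=s\setminus(\beta+1)$ equals $i(\bar r)$. Let $\alpha$ be least with $i(\alpha)\ge\beta$. By solidity $G[\beta,r]\in Q$. By (1), its preimage under $i$ is
$$D=\{(A,b):b\in\alpha^{<\omega},\ b^\frown\bar r\in i^{-1}(k(A))\}.$$
Lemma 6 and Separation give $D\in U$. By elementarity,
$$i(D)=\{(A,b):b\in i(\alpha)^{<\omega},\ b^\frown r\in k(A)\}.$$
If $i(\alpha)>\beta$, this set computes $G[\beta+1,r]$ and hence $G[\mu,s]$. That would put $G[\mu,s]$ in $Q$, and so in $P'$, contrary to Lemma 5(b). Thus $\beta=i(\alpha)\in X$.

Now $X$ contains all elements of $\mu\cup s$, the ordinal $\nu=\max s+1$, and every $A^G=k(A)\cap\nu^{<\omega}$. By Lemmas 5(a) and 4(a),
$$\mathrm{Hull}_1^{P'}(\mu\cup p_1^{P'})\subseteq\Lambda^{P'}(\mu,s)\subseteq X.$$
So $P'$ is good, a contradiction. ∎

## 6. Proof of Theorem B

Take $\lambda=\kappa^{++N}$. Finite normal trees on $B$ are uniformly definable over $B$: their dropping models are sets of $B$, and their other models are ultrapowers of $B$ by extenders in $B$. So the conclusion for $B$ is first-order. It implies the conclusion for $N$, using the same extenders, because $\lambda$ is regular in $N$.

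We may therefore pass to $M$ and $U$ as in §3. Apply Lemma 3 with $\theta=\omega_1^M$. Since $U=\mathrm{Hull}^U(\{[\mathrm{id}]_E\})$, Proposition 7 gives $Q=U$ and $j=i_E$.

**The tree is finite.** Suppose not. Each $E_n$ is indexed at the least disagreement between $M_n$ and the class $U$ of $M$. So
$$c=\langle\mathrm{crit}(E_n):n<\omega\rangle$$
is definable over $M$, and hence belongs to $M$. As $U$ is closed under $\omega$-sequences in $M$, we have $c\in U=Q$. By (F1), $c\in M_\omega$.

For all large $n+1<_T\omega$, the sequence $c$ is in the range of the branch embedding into $M_\omega$ that begins with $E_n$. Then $c(n)$ is in that range too. But $c(n)$ is the critical point of that embedding, a contradiction.

**The extenders are finitely generated.** Let $L$ be the last node, and put $\kappa_n=\mathrm{crit}(E_n)$. We use downward induction on $n<L$.

Let $\chi$ be the largest cardinal of $P_n$. The extender $E_n$ is generated by $\chi$ and a finite set, and $\{\kappa_n\}$ generates all ordinals below $\kappa_n^+$. So it suffices to generate all ordinals below $\chi$ from $\kappa_n^+$ and a finite set.

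Let $l>n$ be least such that $l=L$ or $\kappa_l<\chi$. For $n<m<l$, the predecessor of $m+1$ is at least $n$, since $\kappa_m\ge\chi$. If it equals $n$, then $\kappa_m=\chi<\nu_n$. In that case $P_n$ has type 2 and $\rho_1^{P_n}\le\chi$, so $E_m$ is applied to $P_n$.

Thus the branch to $M_l$ passes through a model $Z$ that is either $M_{n+1}$ or $P_n$, and its critical points from $Z$ onward are at least $\chi$.

If $l=L$, the branch does not drop, so $Z=M_{n+1}$. Since $Q$ is the hull of one point, Lemma 6 and $(**)$ finish the step.

If $l<L$, then $E_l$ is finitely generated by induction. It has type 2, since $\kappa_l^+\le\chi<\nu_l$. By Lemma 4(a), $P_l$ is the $\Sigma_1$ hull of $\kappa_l^+$ and one point. Hence $\rho_1^{P_l}<\mathrm{lh}(E_n)$. By (F2), $P_l=M_l$, and the branch from $Z$ to $M_l$ is part of its core map.

It follows that the top extender of $Z$ has critical point $\kappa_l$. Lemma 6 gives $y'$ with
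$$\chi\subseteq\mathrm{Hull}_1^Z(\kappa_l^+\cup\{y'\}).$$

- If $Z=P_n$, then $\kappa_l=\kappa_n$, and Lemma 4(b) finishes the step.
- If $Z=M_{n+1}$, then $\kappa_l$ is in the range of the ultrapower map of $E_n$ and is below $\nu_n$. So $\kappa_l<\kappa_n$, and $(**)$ finishes the step. ∎

## 7. Proof of Theorem C

Cutting $N$ at a large regular cardinal, we may assume $N\models\mathsf{KP}^*$. The extender is countably complete in $N$, so we can choose $\lambda$ to make it suitable and pass to $M$, $E$ and $U$.

Put $\eta=\mathrm{lh}(E)$ and $\nu=\nu_E$. Let $\theta$ be the largest cardinal of $M\|\eta=U|\eta$. Then $U=\mathrm{Hull}^U(\theta\cup\{\nu\})$. Since $\theta$ need not be an $M$-cardinal, we need different initial copy maps. Stars will denote images under $\pi$.

Lemma 1 holds for $W$, as we see by applying $E^*$ to $N$. It gives $J(S_0)\lhd W$ projecting to $\eta^*$, where $S_0$ is the collapse of an elementary substructure of $W$ containing every ordinal below $\eta^*$.

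In $W$, take an elementary substructure of $J(S_0)$ of size $\theta^*$ whose intersection with $\eta^*$ is an ordinal $\zeta>\nu^*$ of cofinality $\omega$. As in Lemma 1, $W|\zeta$ is passive. Fact (F4b) holds in $W$ by elementarity. So the collapse $J(S)$ of this substructure is a level of $W|\eta^*=B\|\eta^*$.

Composing $\pi$ with the two collapses gives an elementary map
$$\sigma:U\to S\lhd B\|\eta^*$$
that agrees with $\pi$ on $\mathcal P(\theta)^U$.

Consider trees on $(M,U,\theta)$ whose extenders have length above $\eta$. Copy them as in Lemma 2, using this $\sigma$ and taking $\psi_\mu=\pi$ for all $\mu<\theta$. The one new possibility is that an extender with critical point $\mu<\theta$ causes a drop in $M$.

Such a drop goes to the first level $K$ above $\theta$ with $\rho_\omega^K\le\mu$. Since $\sigma(\theta)=\pi(\theta)$, the copied extender drops to $\pi(K)$. Moreover, $K$ extends $M\|\eta$. So $\mu<\rho_0^K$, and $K$ contains $\mathcal P(\theta)^U$, on which $\sigma$ and $\pi$ agree. In particular it contains every measure on $\mu$ that belongs to $U$. The usual proofs of closeness and copying therefore apply, and so does the proof of Lemma 3.

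Proposition 7 now gives $Q=U$ and $j=i_E$. The first extender $G$ on the main branch of $\mathcal T$ is thus the trivial completion of $E{\restriction}\nu_G$, with $\nu_G\le\nu$. It is not of type Z, since it lies on an extender sequence.

If $\nu_G<\nu$, the initial segment condition for $(M\|\eta,E)$ puts $G{\restriction}\nu_G$ in $M\|\eta\subseteq Q$, contrary to (F1). So $G=E$. No extender of length below $\eta$ is used in the comparison. Hence $G=E_0$, which is on the sequence of $M$. ∎
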